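\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\ld}{\lambda}
\newcommand{\kk}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Iso}{Iso}
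\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp well-posedness for the renormalized mKdV equation]{Sharp well-posedness for the renormalized modified KdV equation in the Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapouto (2020) showed that the second renormalized complex-valued modified Korteweg-de Vries equation on the circle is well-posed in $\FL^{s,p}(\T)$ for $s\ge\frac12$ and $1\le p<\infty$. We prove global well-posedness for all $s\ge0$ and $1\le p<\infty$, for both signs of the nonlinearity and data of any size. In the defocusing case, we also prove global well-posedness in $H^s(\T)$ for $s\ge-\frac14$. These thresholds are optimal, in the sense that the solution map is discontinuous when $p\ne2$ and $s<0$, and when $p=2$ and $s<-\frac14$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

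\subsection{Modified Korteweg-de Vries equation}
This paper concerns rough solutions of the complex-valued modified Korteweg-de Vries equation (mKdV) on $\T=\R/(2\pi\Z)$:
\begin{equation}\label{mkdv}
\partial_tu+\partial_x^3u=\pm|u|^2\partial_xu.
\end{equation}
The sign `$+$' is called defocusing and the sign `$-$' focusing. Smooth solutions conserve
\[
\text{Mass: }\ \mu(u)=\sum_{n}|\ft u(n)|^2,\qquad
\text{Momentum: }\ P(u)=\sum_n n|\ft u(n)|^2.
\]
Both quantities occur in the resonant part of the nonlinearity, and both can be infinite for rough data. A translation at speed $\mu(u)$, as in Bourgain \cite{Bo}, leads to the first renormalized equation (mKdV1), whose nonlinearity is $\pm(|u|^2-\mu(u))\partial_xu$. Chapouto \cite{C1} found that mKdV1 is still ill-posed for data of infinite momentum. By a further phase rotation she arrived at the second renormalized equation (mKdV2):
\begin{equation}\label{mkdv2}
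\partial_tu+\partial_x^3u=\pm\big(|u|^2\partial_xu-\mu(u)\partial_xu-iP(u)u\big).
\end{equation}

Let $\FL^{s,p}(\T)$ be the Fourier-Lebesgue space with norm $\|\jb n^s\ft u(n)\|_{\ell^p}$. The main theorem of \cite{C2} gives local well-posedness of \eqref{mkdv2} in $\FL^{s,p}(\T)$ for $s\ge\frac12$ and $1\le p<\infty$. The solutions are extended globally there by means of the bounds of Oh-Wang \cite{OW}. For $s<\frac12$ the solution map is not locally uniformly continuous \cite{C1}, and the question of its continuity was left open in \cite{C2}.

Our aim is to determine how far $s$ can be lowered. Write $\Phi(t)u_0$ for the global smooth solution of \eqref{mkdv2} with data $u_0\in C^\infty(\T)$. We call \eqref{mkdv2} \emph{globally well-posed} in a space $\mathcal X$ if, for every $T>0$, the map $\Phi$ extends to a continuous map from $\mathcal X$ to $C([-T,T];\mathcal X)$. We first record two obstructions.

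\begin{theorem}\label{th:ill}
Consider \eqref{mkdv2} with either sign.

\textup{(i)} Let $s<0$, $1\le p<\infty$ and $p\ne2$. For every $\eps>0$ there are a smooth solution $u$ and a time $0<t<\eps$ with $\|u(0)\|_{\FL^{s,p}}<\eps$ and $\|u(t)\|_{\FL^{s,p}}>\eps^{-1}$.

\textup{(ii)} Let $s<-\frac14$. There are a constant $c\ne0$, smooth solutions $u_N$ and times $t_N\to0$ such that $u_N(0)\to c$ in $H^s(\T)$, while $u_N(t_N)$ has mean $-c$.
\end{theorem}

Constants are stationary solutions, so in both cases $\Phi$ is discontinuous on every time interval. Our main result reaches both thresholds.

\begin{theorem}\label{th:main}
The mKdV2 equation \eqref{mkdv2} is globally well-posed

\textup{(i)} in $\FL^{s,p}(\T)$ for all $s\ge0$ and $1\le p<\infty$, with either sign;

\textup{(ii)} in $H^s(\T)$ for all $s\ge-\frac14$, with the defocusing sign.
\end{theorem}

\begin{remark}
(i) For the defocusing equation, the two theorems decide well-posedness in every $\FL^{s,p}(\T)$ with $p<\infty$. For the focusing equation, they leave open only the range $p=2$, $-\frac14\le s<0$.

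(ii) The space $\FL^{s,p}$ scales like $H^{s+\frac1p-\frac12}$. Thus the range of \cite{C2} stays above the scale of $L^2$, whereas Theorem~\ref{th:main}\,(i) comes arbitrarily close to the critical scale $H^{-\frac12}$.

(iii) Our solutions are the unique limits of smooth solutions, as in \cite{KT,KM,Fo}. For $s\ge\frac12$ they are those of \cite{C2}. For $s<\frac12$ we make no claim about the Duhamel formulation. Unlike the local theory of \cite{C2}, our proof relies on complete integrability.
\end{remark}

Real-valued functions have zero momentum, which gives the following consequence.

\begin{corollary}\label{cor:real}
The real-valued mKdV1 equation is globally well-posed in all the cases listed in Theorem~\ref{th:main}.
\end{corollary}

Most earlier work below $H^{\frac12}(\T)$ treats real-valued data. Energy methods give well-posedness in $H^s(\T)$ for $s\ge\frac13$; see Nakanishi-Takaoka-Tsutsumi \cite{NTT} and Molinet-Pilod-Vento \cite{MPV}. It is noted in \cite{C1} that the former argument adapts to mKdV2 for $s>\frac13$. Kappeler-Topalov \cite{KT} proved global well-posedness of the defocusing equation in $L^2(\T)$. Forlano \cite{Fo} extended this to the focusing sign, and pointed out that his method covers neither complex-valued data nor the Fourier-Lebesgue spaces. Without renormalization, the equation is ill-posed below $L^2(\T)$ by Molinet \cite{Mo}.

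The closest result is due to Kappeler-Molnar \cite{KM}. For real-valued data in $\FL^{0,p}(\T)$, $2<p<\infty$, they proved local well-posedness of the defocusing mKdV1 equation, and global well-posedness for small data and either sign. Their Birkhoff coordinates and frequencies are constructed for complex-valued potentials. The corresponding statements for mKdV2, and its defocusing $L^2$ theory, should therefore be regarded as implicit in \cite{KM}. Beyond this, Theorem~\ref{th:main} covers large focusing data, large defocusing data for all times, and negative regularity. The same improvements hold in the real-valued setting of Corollary~\ref{cor:real}.

More recently, Lee-Pavlovi\'c-Staffilani-Visciglia \cite{LPSV} constructed an invariant measure for mKdV2 within the range $s\ge\frac12$. On the real line no renormalization is needed, and Harrop-Griffiths-Killip-Vi\c san \cite{HKV} proved well-posedness in $H^s(\R)$ for all $s>-\frac12$. By Theorem~\ref{th:ill}\,(ii), this range is not attainable for mKdV2 on the circle.

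\subsection{Outline of the strategy}
Let $k(\ld)$ be the quasimomentum of the Lax operator. The vector field of mKdV is a contour integral of commuting vector fields against the weight $\ld^3$. The two renormalizations together amount to replacing $\ld^3$ by $k(\ld)^3$; see \eqref{residue}. Deforming the contour leads to a splitting of the form
\[
\text{mKdV2 vector field}=X_\nu+\sum_n\omega_nX_{\nu_n}.
\]
Each field on the right defines an ordinary differential equation on spaces of rough functions, and each $X_{\nu_n}$ has a $2\pi$-periodic flow. The frequencies $\omega_n$ are unbounded, but only $t\omega_n$ modulo $2\pi$ matters. It then suffices to prove two things: each frequency is continuous in the data, and the periodic flows with large $|n|$ have a small joint effect.

In $\FL^{0,p}$ the high spectral gaps are small, and both facts follow by perturbation. The rest of the spectrum, which is complicated in the focusing case, stays inside a single contour and only enters through $X_\nu$. In $H^{-\frac14}$ the $n$th gap can be almost as long as $|n|^{\frac14}$, and we use potential theory instead. The frequency $\omega_n$ is then a moment of the charge induced on a family of slits, which we control by a weighted energy estimate.

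Several ingredients come from earlier work. Kappeler-Molnar \cite{KM} expressed the frequencies through powers of the quasimomentum and exploited the analyticity of $(k-n)^2$ near the $n$th gap. Commuting flows were introduced as a tool for well-posedness by Killip-Vi\c san \cite{KV}. The fields $X_{\nu_n}$ are those of the classical action variables \cite{GK}. The electrostatic picture of the slit domain appears in Korotyaev-Kargaev \cite{KK}.

\subsection{Outline of the paper}
Section~\ref{sec:pre} collects facts on the Lax operator, and Section~\ref{sec:flows} constructs the commuting flows. Section~\ref{sec:red} reduces Theorem~\ref{th:main} to two propositions, which are proved in Sections~\ref{sec:FL} and~\ref{sec:H}. Theorem~\ref{th:ill} is proved in Section~\ref{sec:ill}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and function spaces}
We write $\ft f(n)=\frac1{2\pi}\int_\T fe^{-inx}dx$, $D=-i\partial_x$, $\tau_hf=f(\cdot+h)$ and $\FL^p=\FL^{0,p}$. For $\kk\ge1$, let $\|f\|_{H^s_\kk}^2=\sum(\kk^2+n^2)^s|\ft f(n)|^2$. Throughout, $0<\al<\frac12$. The usual Sobolev product law reads
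\begin{equation}\label{prod}
\|fg\|_{H^s_\kk}\les\kk^{\al-\frac12}\|f\|_{H^s_\kk}\|g\|_{H^{1-\al}_\kk},\qquad s\in\{-\al,1-\al\}.
\end{equation}
Given $p$, we have $\FL^1\subset\FL^p\subset H^{-\al}$ for $\al$ close to $\frac12$.

We also use $W_p=\FL^{-\delta,p}$ with $\delta=\frac2{5p}$. For $W=H^{-\al}$ or $W=W_p$, set $W^1=\jb D^{-1}W$. Then
\begin{equation}\label{alg}
W^1\cdot W\subset W,\qquad W^1\cdot W^1\subset W^1,\qquad \FL^{1,1}\subset W^1\subset\FL^1.
\end{equation}
For $W_p$, the first inclusion holds because $W_p^1\subset\FL^{\delta,1}$ by H\"older's inequality, and the second follows from the Leibniz rule. Finally, set $\eps_n(q)=\|e^{-inx}q\|_{W_p}$. Since $\jb\cdot^{-\frac25}\in\ell^3$, Young's inequality gives
\begin{equation}\label{young}
\|\eps_n(q)\|_{\ell^{3p}_n}\les\|q\|_{\FL^p}.
\end{equation}

\subsection{Lax operator and nonlinearity}
Let $\s=\pm1$ be the sign in \eqref{mkdv2}, and put $q=u/\sqrt6$ and $r=\s\bar q$. We keep the notation $\Phi$ for the flow of the resulting equation
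\[
\partial_tq=\V(q):=i\big(D^3q+6qrDq-6\s\mu(q)Dq-6\s P(q)q\big).
\]
For smooth $q$, let $Y$ be a fundamental solution of $\partial_xY=UY$, where
\[
U=\frac{i\ld}2J+Q,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\r&0\end{pmatrix}.
\]
We split the monodromy matrix as
\[
M(x,\ld)=Y(x+2\pi)Y(x)^{-1}=\Delta(\ld)I+A(x,\ld),\qquad A=\begin{pmatrix}a&b\\c&-a\end{pmatrix}.
\]
It is periodic in $x$ and entire in $\ld$. The following identities are elementary:
\begin{gather}
\partial_xA=[U,A],\qquad A^2=(\Delta^2-1)I,\qquad \Delta'=\frac i2\int_\T a\,dx,\label{ode}\\
\overline{\Delta(\bar\ld)}=\Delta(\ld),\qquad\overline{a(\bar\ld)}=-a(\ld),\qquad\s\overline{b(\bar\ld)}=c(\ld),\label{real}\\
(\Delta,b)(n+\ld;q)=(-1)^n(\Delta,e^{inx}b)(\ld;e^{-inx}q),\qquad n\in\Z.\label{gal}
\end{gather}
Define the vector field $X_\ld(q)=\frac i2b(\cdot,\ld;q)$. It is odd in $q$, while $\Delta$ is even. At $q=0$ we have $\Delta=\cos\pi\ld$ and $a=i\sin\pi\ld$. By \eqref{ode}, the linear part of $X_\ld$ is therefore
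\begin{equation}\label{lin}
q\mapsto i\sin(\pi\ld)(\ld-D)^{-1}q.
\end{equation}

We use two classical facts about smooth potentials; see \cite[Part One]{FT}. First, $\Phi$ conserves $\Delta$, and $\Delta$ determines the polynomial conserved quantities. These control all Sobolev norms, so the set $\Iso(q)$ of smooth potentials with the same $\Delta$ as $q$ is bounded in every $H^m$.

Second, for every $m$ the system can be diagonalized up to $O(\ld^{-m})$ by a periodic change of basis. With Gronwall's inequality this gives Laurent polynomials $G_m=I+O(\ld^{-1})$ and $k_m=\ld+O(\ld^{-1})$ such that
\begin{equation}\label{asym}
M=G_me^{i\pi k_mJ}G_m^{-1}+O\big(|\ld|^{-m}e^{\pi|\Im\ld|}\big),\qquad|\ld|\to\infty,
\end{equation}
uniformly in $x$ and on bounded subsets of $C^\infty$.

Suppose that $\dist(\ld,\Z)>\frac18$ and $|\Delta-\cos\pi\ld|\le\eps e^{\pi|\Im\ld|}$ with $\eps$ small. By Rouch\'e's theorem, the equation $\cos\pi k=\Delta(\ld)$ has a unique solution $k=\ld+O(\eps)$. This is the \emph{quasimomentum}, and it is analytic in $\ld$. For smooth $q$, \eqref{asym} shows that $k$ and $A/\sin\pi k$ have complete asymptotic expansions in $\ld^{-1}$ on $\dist(\ld,\Z)>\frac18$. Computing the coefficients recursively from \eqref{ode}, we find
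\begin{align*}
k&=\ld-2\s\mu\ld^{-1}-2\s P\ld^{-2}+O(\ld^{-3}),\\
\frac{X_\ld}{i\sin\pi k}&=\frac q\ld+\frac{Dq}{\ld^2}+\frac{D^2q+2q^2r}{\ld^3}+\frac{D^3q+6qrDq}{\ld^4}+O(\ld^{-5}).
\end{align*}
Hence $k^3=\ld^3-6\s\mu\ld-6\s P+O(\ld^{-1})$, and, with $K$ running through the integers,
\begin{equation}\label{residue}
\V(q)=\lim_{K\to\infty}\frac1{2\pi i}\oint_{|\ld|=K+\frac12}k^3\,\frac{X_\ld(q)}{\sin\pi k}\,d\ld.
\end{equation}

\subsection{Auxiliary results}

\begin{lemma}\label{lm:M}
Let $W=H^{-\al}$ or $W=W_p$, and regard $q,r$ as independent. Then $(\ld,q,r)\mapsto M(\cdot,\ld)$ extends to an analytic map from $\C\times W\times W$ to matrices with entries in $W^1$.
\end{lemma}

\begin{proof}
Locally, write $Q=Q_0+Q_1$ with $Q_0$ smooth and fixed and $Q_1$ small in $W$. Let $\partial_x^{-1}$ denote the primitive with mean zero. By \eqref{alg}, the equation
\[
G=I+\partial_x^{-1}(Q_1G-GC),\qquad C=\ft{Q_1G}(0),
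\]
is solved by contraction among matrices in $W^1$ of mean $I$. The solution is close to $I$, hence invertible, and is analytic in $Q_1$. The substitution $Y=G\tilde Y$ replaces $U$ by
\[
\tilde U=C+G^{-1}\big(\tfrac{i\ld}2J+Q_0\big)G\in\FL^1.
\]
The monodromy matrix $\tilde M$ of $\tilde U$ is analytic with values in $C^1\subset\FL^1$. Since $\partial_x\tilde M=[\tilde U,\tilde M]$, it is analytic with values in $\FL^{1,1}\subset W^1$. Now set $M=G\tilde MG^{-1}$. These local definitions agree because smooth potentials are dense.
\end{proof}

The next lemma is a form of the a priori bounds of Killip-Vi\c san-Zhang \cite{KVZ}. We include a proof because we need it for arbitrary isospectral paths.

\begin{lemma}\label{lm:apriori}
\textup{(i)} Let $|\Re\ld|\le1$, $\Im\ld=\kk\ge1$ and $\eps:=\kk^{\al-\frac12}\|q\|_{H^{-\al}_\kk}\ll1$. Then $\Delta(\ld)=\cos\pi k$, where $k$ is continuous in $q$ and
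\[
k=\ld+2\s\sum_n\frac{|\ft q(n)|^2}{n-\ld}+O(\eps^4)=\ld+O(\eps^2).
\]
Moreover,
\begin{equation}\label{trace}
\s\int_\kk^\infty L^{-2\al}\big(\Im k(iL)-L\big)\,dL\sim\|q\|^2_{H^{-\al}_\kk}.
\end{equation}

\textup{(ii)} If $\Delta$ is constant along a continuous path $q(t)$ in $H^{-\al}$, then $\|q(t)\|_{H^{-\al}_\kk}\les\|q(0)\|_{H^{-\al}_\kk}$ for all $\kk\ge\kk_0(\|q(0)\|_{H^{-\al}})$.
\end{lemma}

\begin{proof}
By \eqref{prod}, the Riccati equation $w=(\partial_x-i\ld)^{-1}(q-rw^2)$ is solved by contraction in $H^{1-\al}_\kk$, and
\[
\|w-(\partial_x-i\ld)^{-1}q\|_{H^{1-\al}_\kk}\les\eps^2\|q\|_{H^{-\al}_\kk}.
\]
For smooth $q$, the vector $(w,1)^T\exp\int_0^x(rw-\frac{i\ld}2)$ is a Floquet solution. Thus $\Delta=\cos\pi k$ with $k=\ld+\frac i\pi\int_\T rw$, and this persists for rough $q$ by density. The expansion of $k$ follows from $|\int rf|\les\kk^{2\al-1}\|q\|_{H^{-\al}_\kk}\|f\|_{H^{1-\al}_\kk}$.

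For \eqref{trace}, note that $\int_\kk^\infty L^{1-2\al}(L^2+n^2)^{-1}dL\sim(\kk^2+n^2)^{-\al}$ and that the error contributes $O(\eps^2\|q\|_{H^{-\al}_\kk}^2)$. The left side of \eqref{trace} depends only on $\Delta$, so (ii) follows by a continuity argument.
\end{proof}

\section{Isospectral flows}\label{sec:flows}

We call a compactly supported complex measure $\nu$ on $\C$ \emph{admissible} if complex conjugation of sets conjugates its values. For such $\nu$, let $X_\nu=\int X_\ld\,d\nu(\ld)$.

\begin{proposition}\label{prop:flow}
The equation $\partial_tq=X_\nu(q)$ has a global flow $\Psi_{t\nu}$ on $H^{-\al}$ and on $\FL^p$. This flow preserves $\Delta$ and smoothness, commutes with translations, and satisfies $\Psi_\nu\Psi_{\nu'}=\Psi_{\nu+\nu'}$. The map $(\nu,q)\mapsto\Psi_\nu q$ is Lipschitz on bounded sets, for measures on a fixed compact set with the total variation norm. For smooth solutions and $z\notin\operatorname{supp}\nu$,
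\begin{equation}\label{lax}
\partial_tU(z)=\partial_xV-[U(z),V],\qquad\partial_tM(z)=[V,M(z)],\qquad V=\frac12\int\frac{A(\ld)}{\ld-z}\,d\nu(\ld).
\end{equation}
\end{proposition}

\begin{proof}
Balls of $H^{-\al}$ are precompact in $H^{-\al'}$ for $\al<\al'<\frac12$. By Lemma~\ref{lm:M}, $X_\ld$ is bounded and Lipschitz from such balls to $\FL^1$, locally uniformly in $\ld$. This gives a local flow. It preserves smoothness because $M$ has one more derivative than $q$.

By \eqref{ode}, $\partial_xV-[U(z),V]=\frac i4\int[J,A]\,d\nu$, and this equals $\partial_tU$ by \eqref{real} and admissibility. This zero curvature equation implies the second identity in \eqref{lax}. Hence $\Delta$ is conserved, and by approximation the same is true for rough solutions. Lemma~\ref{lm:apriori} now bounds $\|q\|_{H^{-\al}}$, and therefore $\|\partial_tq\|_{\FL^1}$. So the flow is global, and Gronwall's inequality gives the Lipschitz bounds.

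The function $[A(\ld),A(z)]/(\ld-z)$ is entire and symmetric in $(\ld,z)$. The formula for $\partial_tM(z)$ thus extends to all $z$, and the derivative of $X_{\nu'}$ along $X_\nu$ is
\[
\frac i4\iint\frac{[A(\ld),A(z)]_{12}}{\ld-z}\,d\nu(\ld)\,d\nu'(z).
\]
This is symmetric in $\nu$ and $\nu'$, so the flows commute.
\end{proof}

The periodicity of the action flows is usually read off from Birkhoff coordinates. The following factorization argument does not need them and applies to both signs.

\begin{lemma}\label{lm:per}
Let $q$ be smooth and let $\Gamma$ be a circle centered on $\R$. Suppose that, near $\Gamma$, the function $1-\Delta^2$ has a nonvanishing analytic square root $S$ with $S(\bar\ld)=\overline{S(\ld)}$. If $\nu=\frac{d\ld}{2\pi iS}$ on $\Gamma$, then $\Psi_{2\pi\nu}q=q$.
\end{lemma}

\begin{proof}
Let $V_+$ and $V_-$ be the function $V$ of \eqref{lax} inside and outside $\Gamma$. Both extend analytically slightly across $\Gamma$, where $V_+-V_-=A/(2S)$. Solve $\partial_tG_\pm=V_\pm G_\pm$ with $G_\pm|_{t=0}=I$. Using the subscript $0$ for values at $t=0$, we get from \eqref{lax} that
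\[
A=G_-A_0G_-^{-1},\qquad\partial_xG_-=UG_--G_-U_0.
\]
The first identity gives $G_+=G_-\exp(tA_0/(2S))$ near $\Gamma$. Since $(A_0/S)^2=-I$, we have $G_+=-G_-$ at $t=2\pi$. At that time $G_-$ is therefore entire in $z$. It tends to $I$ at infinity, so $G_-=I$. The second identity then gives $U=U_0$.
\end{proof}

\section{Extending the solution map}\label{sec:red}

Theorem~\ref{th:main} follows from the next two propositions.

\begin{proposition}\label{prop:FL}
Let $\s=\pm1$ and $1\le p<\infty$. Every $q_*\in\FL^p$ is the center of a ball $\B$ such that, for all $T>0$, $\Phi$ extends to a continuous map $\B\to C([-T,T];\FL^p)$. Moreover,
\begin{equation}\label{transl}
\|(\tau_h-1)\Phi(t)q\|_{\FL^p}\les_{\B,T}\|(\tau_h-1)q\|_{\FL^p},\qquad q\in\B,\ |t|\le T,\ h\in\R.
\end{equation}
\end{proposition}

For $\s=1$, a potential is called \emph{finite-gap} if $\Delta^2-1$ has finitely many simple zeros. Such potentials are smooth and dense in $L^2(\T)$; see \cite{GK}.

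\begin{proposition}\label{prop:H}
Let $\s=1$ and $0<\al\le\frac14$. If a sequence of finite-gap potentials $q^j$ converges in $H^{-\al}$, then $\Phi(\cdot)q^j$ converges in $C([-T,T];H^{-\al})$ for all $T>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (i) is Proposition~\ref{prop:FL} for $s=0$, and is proved in \cite{C2} for $s\ge\frac12$. For $0<s<\frac12$ we use
\[
\|f\|^p_{\FL^{s,p}}\sim\|f\|_{\FL^p}^p+\int_0^1\|(\tau_h-1)f\|^p_{\FL^p}\frac{dh}{h^{1+sp}}.
\]
Let $q^j\to q$ in $\FL^{s,p}$ and take $f=\Phi(t)q^j-\Phi(t)q$. By \eqref{transl}, the integral over $h<h_0$ tends to zero with $h_0$, uniformly in large $j$ and $|t|\le T$. For fixed $h_0$, the other terms tend to zero by the case $s=0$. This proves continuous dependence. Taking $q^j$ smooth also gives continuity in time.

For (ii), Proposition~\ref{prop:H} shows that $\Phi$ extends continuously from the finite-gap potentials to $H^{-\al}$. By the $L^2$ case of (i), the extension agrees with $\Phi$ on $C^\infty$.
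\end{proof}

\section{Proof of Proposition~\ref{prop:FL}}\label{sec:FL}

Fix $0<\eta\ll1$, depending only on $p$. For an integer $N$, consider the seminorm $[q]=\|\eps_n(q)\|_{\ell^{3p}(|n|>N)}$. We can choose $N$ and $\B$ so that, for all $q\in\B$,
\begin{equation}\label{setup}
[q]<\eta,\qquad|\Delta(\ld)-\cos\pi\ld|\le\eta e^{\pi|\Im\ld|}\quad\text{for }|\ld|>N.
\end{equation}
The first bound comes from \eqref{young}. The functions $e^{-inx}q$ are bounded in some $H^{-\al}$. So Lemma~\ref{lm:apriori}, \eqref{real} and \eqref{gal} give the second bound for $|\Im\ld|\ge\kk$, with $\kk$ independent of $N$. For $|\Im\ld|\le\kk$, it follows from \eqref{gal} and the continuity of $\Delta$ at $0\in W_p$, since $\sup_{|n|>N/2}\eps_n(q)$ can be made arbitrarily small.

Thus $k=\ld+O(\eta)$ is defined for $|\ld|>N$, $\dist(\ld,\Z)>\frac18$, and is continuous in $q\in\B$. In the rest of this section, $n$ and $m$ denote integers of modulus larger than $N$. Put
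\begin{equation}\label{nun}
\nu_n=\frac{d\ld}{2\pi i\sin\pi k}\quad\text{on }\Gamma_n,
\end{equation}
where $\Gamma_n=\{|\ld-n|=\frac14\}$. This admissible measure depends only on $\Delta$, and it is defined whenever $\eps_n(q)<2\eta$.

\subsection{Splitting the vector field}

\begin{lemma}\label{lm:split}
There are real numbers $\omega_n$ and an admissible measure $\nu$ on $\{|\ld|=N+\frac12\}$, each depending continuously on $q\in\B$, such that for smooth $q\in\B$,
\begin{equation}\label{split}
\V=X_\nu+\sum_{n}\omega_nX_{\nu_n}\quad\text{on }\Iso(q).
\end{equation}
The series converges in $L^\infty(\T)$, uniformly on $\Iso(q)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: critical values.} The function $\arccos^2$ is analytic off $(-\infty,-1]$. Hence
\[
\zeta_n(\ld):=\pi^{-2}\arccos^2\big((-1)^n\Delta(\ld)\big)=(\ld-n)^2+O(\eta)
\]
is analytic for $|\ld-n|\le\frac25$. It has exactly one critical point in $|\ld-n|\le\frac13$. The critical value $e_n$ is real. By \eqref{gal} and Lemma~\ref{lm:M}, $e_n=e(e^{-inx}q)$ for an even real-analytic function $e$ near $0\in W_p$ with $e(0)=0$. By \eqref{young}, the map $q\mapsto(e_n)$ is continuous from $\B$ to $\ell^{3p/2}$, and $\|e_n\|_{\ell^{3p/2}}\les\eta^2$.

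By Rouch\'e's theorem, the only zero of $\zeta_n-e_n$ in $|\ld-n|\le\frac13$ is the double zero at the critical point. So $\zeta_n-e_n$ has an analytic square root there. Write $z=k(\ld)-n$ and $S_e(z)=\sqrt{1-ez^{-2}}$. Since $z^2=\zeta_n$ on $\Gamma_n$, we conclude that
\begin{equation}\label{extend}
z^2,\quad zS_{e_n}(z),\quad\frac z{\sin\pi k}\quad\text{extend analytically in $\ld$ to the interior of $\Gamma_n$.}
\end{equation}

\textbf{Step 2: correcting the weight $k^3$.} Let $g$ be bounded and analytic on $|z|<\frac12$, with even part $g_{\rm ev}$. For small $e$, expand $g_{\rm ev}/S_e=\sum_{l\in\Z}c_lz^{2l}$ on $\frac1{10}<|z|<\frac12$, and set
\[
\mathcal W_eg=c_0,\qquad\mathcal T_eg=c_0-S_e\sum_{l\le0}c_lz^{2l}.
\]
Then
\begin{equation}\label{local}
g_{\rm ev}+\mathcal T_eg-\mathcal W_eg=S_e\sum_{l\ge1}c_lz^{2l}.
\end{equation}
Both operators are analytic in $e$, and $\mathcal T_0=0$. The function $\mathcal T_eg$ is even and vanishes at infinity. Therefore
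\[
|(\mathcal T_e-\mathcal T_{e'})g(z)|\les|e-e'|\,|z|^{-2}\|g\|_\infty,\qquad|z|\ge\tfrac15.
\]
Consider the linear system
\[
g_n(z)=3nz^2+\sum_{m\ne n}(\mathcal T_{e_m}g_m)(z+n-m),\qquad|z|<\tfrac12,
\]
in the norm $\sup_n|n|^{-1}\|g_n\|_\infty$. Since $|m|\le2|n||n-m|$, the sum defines an operator of norm at most
\[
C\sup_n\sum_{m\ne n}\frac{|e_m|}{|n-m|}\les\|e_m\|_{\ell^{3p/2}}\les\eta^2.
\]
By the same estimate, this operator is Lipschitz in $(e_m)\in\ell^{3p/2}$. So the system has a unique solution, which is continuous in $q$ and real for real $z$. Define
\[
\Omega(k)=k^3+\sum_m(\mathcal T_{e_m}g_m)(k-m),\qquad\omega_n=n^3+\mathcal W_{e_n}g_n,\qquad\nu=\frac{\Omega(k)\,d\ld}{2\pi i\sin\pi k}.
\]
The series converges locally uniformly for $\dist(k,\Z)\ge\frac15$. The preceding bounds show that $\omega_n$ and $\nu$ are continuous in $q$, and that $|\omega_n|\les|n|^3$.

\textbf{Step 3: contour deformation.} By \eqref{local},
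\[
\Omega(n+z)-\omega_n=3n^2z+z^3+g_n+\mathcal T_{e_n}g_n-\mathcal W_{e_n}g_n=zF_1(z^2)+z^2S_{e_n}(z)F_2(z^2),
\]
with $F_1,F_2$ analytic on the disc of radius $\frac14$. By \eqref{extend}, $(\Omega(k)-\omega_n)/\sin\pi k$ extends analytically inside $\Gamma_n$. Cauchy's theorem gives
\[
\frac1{2\pi i}\oint_{|\ld|=K+\frac12}\Omega(k)\frac{X_\ld}{\sin\pi k}\,d\ld=X_\nu+\sum_{|n|\le K}\omega_nX_{\nu_n}.
\]
Now let $q$ be smooth. By \eqref{asym}, $e_n$ and $\|X_{\nu_n}\|_{L^\infty}$ decay faster than any power of $|n|$, uniformly on $\Iso(q)$. In particular $\Omega(k)-k^3\to0$ on the circles $|\ld|=K+\frac12$, where $X_\ld/\sin\pi k=O(K^{-1})$. So \eqref{split} follows from \eqref{residue}.
\end{proof}

\subsection{The periodic flows}
Let $\mathcal U=\{q\in\FL^p:[q]<\eta\}$. Let $\T^\infty$ be the set of sequences $\theta=(\theta_n)_{|n|>N}$ in $\T$, with the product topology.

\begin{lemma}\label{lm:torus}
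There is a continuous map $\Theta:\T^\infty\times\mathcal U\to\FL^p$ such that $\Theta_\theta q=\Psi_{\sum\theta_n\nu_n(q)}q$ when $q$ is smooth and $\theta$ is finitely supported. The maps $\Theta_\theta$ commute with translations and are Lipschitz, uniformly in $\theta$.
\end{lemma}

\begin{proof}
By \eqref{gal}, \eqref{lin} and Lemma~\ref{lm:M},
\[
X_{\nu_n(q)}(q)=i\ft q(n)e^{inx}+e^{inx}R(e^{-inx}q),
\]
where $R$ is real-analytic from a neighborhood of $0\in W_p$ to $W^1_p$. It is odd and has no linear part, so it vanishes to third order. Since $\jb\cdot^{\delta-1}\in\ell^{p'}$, H\"older's inequality gives
\[
\Big\|\sum_ne^{inx}f_n\Big\|_{\FL^p}\les\big\|\|f_n\|_{W_p^1}\big\|_{\ell^p}.
\]
For real $|\theta_n|\le2\pi$, the field $Z_\theta(q)=\sum\theta_nX_{\nu_n(q)}(q)$ therefore equals $i\theta(D)q+R_\theta(q)$ on $\{[q]<2\eta\}$, where
\begin{align*}
\|R_\theta(q)\|_{\FL^p}&\les\|\theta_n\eps_n(q)^3\|_{\ell^p}\les\eta^3,\\
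\|R_\theta(q)-R_\theta(\tilde q)\|_{\FL^p}&\les\eta^2\|q-\tilde q\|_{\FL^p}.
\end{align*}
The linear flow preserves $[\,\cdot\,]$. So a solution of $\partial_tq=Z_\theta(q)$ starting in $\mathcal U$ satisfies $[q(t)]\le\eta+C\eta^3<2\eta$ up to time one.

Let $\Theta_\theta$ be the time-one map. It commutes with translations. By Gronwall's inequality, it is uniformly Lipschitz and
\[
\|\Theta_{\theta'}q-\Theta_\theta q\|_{\FL^p}\les\int_0^1\|Z_{\theta'-\theta}(\Theta_{t\theta}q)\|_{\FL^p}\,dt.
\]
By dominated convergence, this tends to zero when $\theta'\to\theta$ coordinatewise.

For smooth $q$ and finitely supported $\theta$, the stated formula holds by uniqueness for the differential equation, because $\Psi$ preserves $\Delta$. In this case Lemma~\ref{lm:per} shows that $\Theta_\theta q$ depends only on $\theta$ modulo $2\pi$. By continuity, the same is true for all $\theta$ and all $q\in\mathcal U$.
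\end{proof}

We can now finish the proof of Proposition~\ref{prop:FL}. Let $q\in\B$ be smooth, and set
\[
\nu^K=\nu+\sum_{|n|\le K}\omega_n\nu_n,\qquad q_K(t)=\Psi_{-t\nu^K}\Phi(t)q\in\Iso(q).
\]
Since the flows commute, \eqref{split} gives $\partial_tq_K=\sum_{|n|>K}\omega_nX_{\nu_n}(q_K)$. Hence $q_K(t)\to q$ in $L^\infty$, and by interpolation in every Sobolev space. For large $K$, we thus have $\Phi(t)q=\Psi_{t\nu}\Theta_{\theta^K}q_K(t)$ with $\theta^K_n=t\omega_n\mathbf 1_{|n|\le K}$. Letting $K\to\infty$, we obtain
\begin{equation}\label{formula}
\Phi(t)q=\Psi_{t\nu(q)}\,\Theta_{t\omega(q)}\,q.
\end{equation}
The right side is continuous on $\R\times\B$, which gives the extension. With $\nu$ and $\omega$ frozen, $\Psi_{t\nu}\Theta_{t\omega}$ commutes with translations and is Lipschitz on bounded subsets of the translation invariant set $\mathcal U$. This gives \eqref{transl}. \qed

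\section{Proof of Proposition~\ref{prop:H}}\label{sec:H}

In this section $\s=1$. We often omit the index $j$. All constants, and all terms $o(1)$ as $K\to\infty$, are uniform in $j$. Sums over $L$ are dyadic.

We recall the standard description of the spectrum; see \cite{GK,KK}. The zeros of $\Delta^2-1$ are real. They are the endpoints of disjoint \emph{gaps} $\gamma_n=[\ld_n^-,\ld_n^+]$, $n\in\Z$, and they are simple unless the gap is a point. At such a closed gap the zero is double and $A=0$. On the \emph{bands} between consecutive gaps, $\Delta$ runs monotonically between $1$ and $-1$.

Let $E$ be the union of the finitely many open gaps. The quasimomentum extends to a conformal map of $\C\setminus E$ onto the complement of the corresponding slits $S_n=n+i[-h_n,h_n]$, where $\cosh\pi h_n=\max_{\gamma_n}|\Delta|$. On $\R$, the function $\Re k$ is nondecreasing and equals $n$ on $\gamma_n$. With $v(\xi)=\Im k(\xi+i0)$,
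\begin{equation}\label{comb}
k(\ld)=\ld+\frac1\pi\int_E\frac{v(\xi)}{\xi-\ld}\,d\xi,\qquad\sqrt{(\xi-\ld_n^-)(\ld_n^+-\xi)}\le v(\xi)\le h_n\ \text{ on }\gamma_n.
\end{equation}
We define $\nu_n$ by \eqref{nun}, where $\Gamma_n$ is now any circle centered on $\R$ that separates $\gamma_n$ from the other gaps. The field $X_{\nu_n}$ does not depend on this choice.

\subsection{Geometry of the gaps}
Set
\[
\m(L)=L\big(\Im k(iL)-L\big)=\frac1\pi\int_E\frac{L^2v(\xi)}{L^2+\xi^2}\,d\xi,\qquad H(x)=\max_n\,(h_n-|x-n|)_+.
\]
The function $\m$ is nondecreasing and $\m(2L)\le4\m(L)$. Since $q^j$ converges in $H^{-\frac14}$, \eqref{trace} gives
\begin{equation}\label{mass}
\m(L)\les L^{\frac12}\quad(L\ge1),\qquad\sum_{L\ge K}L^{-\frac12}\m(L)=o(1).
\end{equation}

\begin{lemma}\label{lm:geo}
\textup{(i)} $\jb\xi\sim\jb n$ on $\gamma_n$, and $|E\cap[-L,L]|\les(L\,\m(L))^{\frac12}$ for $L\ge1$.

\textup{(ii)} $H(x)\les\jb x^{\frac14}$ and $\int_{|x|\ge K}\jb x^{-1}H^3\,dx=o(1)$.

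\textup{(iii)} For each $n$, $h_n^j$ converges to some $h_n^*$. The circle $\Gamma_n$ can be taken independent of large $j$, and then $\nu_n^j$ converges.
\end{lemma}

\begin{proof}
(i) The function $k-\ld$ has nonnegative imaginary part on $\C_+$. By \eqref{comb} and \eqref{mass}, it is $O(1)$ at $iL$. By Kolmogorov's weak type inequality \cite{Zy}, the set $\{\xi:|k(\xi+i0)-\xi|>\Lambda\}$ has harmonic measure $O(\Lambda^{-1})$ at $iL$. So each interval $\pm[L,2L]$ contains a point where $|k-\xi|\les1$. Monotonicity of $\Re k$ gives the first claim.

In particular, $O(L)$ gaps meet $[-L,L]$, and they lie in $[-CL,CL]$. Since $|\gamma_n|^2\les\int_{\gamma_n}v$, the Cauchy-Schwarz inequality gives the second claim.

(ii) For large $L$, consider the slits of heights $\tilde h_n=\min(h_n,L)\mathbf 1_{|n|\le L}$, and define $\tilde H$ accordingly. Let $\tilde\ld(k)=k+\tilde Q/k+O(k^{-2})$ map their complement in $\C_+$ conformally onto $\C_+$. We use two known facts on the half-plane capacity $\tilde Q$. The remainder is $O(\tilde QL|k|^{-2})$ for $|k|\ge4L$ \cite[\S3.4]{La}. Also, $\tilde Q$ is comparable to the area of the union of the discs with centers $n+i\tilde h_n$ and radii $\tilde h_n$ \cite{LLN}; see also \cite{KK}. Thus $\int\tilde H\les\tilde Q$.

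By the maximum principle, $\Im\tilde\ld(k(\ld))\ge\Im\ld$. Evaluating at $k_0=k(iC_0L)=iC_0L+O(1)$, with $C_0$ large, we get
\[
\frac{\tilde Q}{2C_0L}\le\Im\big(k_0-\tilde\ld(k_0)\big)\le\frac{\m(C_0L)}{C_0L}.
\]
Hence $\tilde h_n^2\le\int\tilde H\les\m(L)\les L^{\frac12}$. So $h_n=\tilde h_n\les L^{\frac14}$ for $|n|\le L$. As this holds for all large $L$, we have $H=\tilde H$ on $[-\frac L2,\frac L2]$. Therefore $\int_{|x|\le L/2}H^3\les L^{\frac12}\m(L)$, and \eqref{mass} finishes the proof.

(iii) By Lemma~\ref{lm:M}, $\Delta^j$ converges locally uniformly. The maps $k^j$ are locally bounded on $\C_+$, and they converge at $iL$ for large $L$ by Lemma~\ref{lm:apriori}. By the theorems of Vitali and Hurwitz, they converge to a univalent map $k^*:\C_+\to\C_+$.

Let $\xi_n^j$ be the zero of $\Delta^j$ at which $k^j=n+\frac12$. It is bounded in $j$ by (i). Near any limit point, $k^j=n+\frac12-\frac{(-1)^n}\pi\arcsin\Delta^j$ along a subsequence. So $k^*$ extends analytically across that point, is real on the real axis nearby, and takes the value $n+\frac12$ there. By univalence, the limit point $\xi_n^*$ is unique.

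Take for $\Gamma_n$ the circle with diameter $[\xi^*_{n-1},\xi_n^*]$. On it, $\sin\pi k^j$ converges uniformly to a nonvanishing function. Finally, $\cosh\pi h_n^j$ is the maximum of $|\Delta^j|$ on $[\xi^j_{n-1},\xi_n^j]$, so it converges.
\end{proof}

\subsection{The periodic flows}
The next estimate takes the place of Lemma~\ref{lm:torus}.

\begin{lemma}\label{lm:tail}
Uniformly in $x\in\T$ and $q\in\Iso(q^j)$, and for large $L$,
\[
\int_{\gamma_n}\frac{|A(x,\xi)|}{\sinh\pi v}\,d\xi\les_nh_n,\qquad
\int_{E\cap\{L\le|\xi|\le2L\}}\frac{|A(x,\xi)|}{\sinh\pi v}\,d\xi\les L^{\frac12}\m(L)+L^{\frac34}\log L.
\]
\end{lemma}

\begin{proof}
The entries of $A$ are linear combinations of the functions $\chi=-ia+\frac12(\omega b+\bar\omega c)$ with $\omega^4=1$. So it suffices to estimate $F=\chi/\sin\pi k$.

On $\R$, both $-ia$ and $\chi$ are real, and $|a|^2-|b|^2=1-\Delta^2$. Inside a band, $a$ therefore vanishes for no $x$, and by \eqref{ode} both $-ia$ and $\chi$ have the sign of $-\Delta'$. This sign alternates from band to band, so $\chi$ has a zero $\ld_n^\circ$ in every gap. Since $F\to1$ on large circles by \eqref{asym}, Liouville's theorem gives
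\begin{equation}\label{herg}
F(\ld)=\prod_{h_n>0}\frac{\ld-\ld_n^\circ}{\sqrt{(\ld-\ld_n^-)(\ld-\ld_n^+)}}=\exp\int_E\frac{\vartheta(\xi)}{\xi-\ld}\,d\xi,\qquad\vartheta(\xi)=\pm\tfrac12.
\end{equation}
In particular $\Re F>0$ on $\C_+$. Note also that $\int_E\jb\xi^{-1}d\xi\les1$ by Lemma~\ref{lm:geo}\,(i).

\textbf{Step 1: a pointwise bound.} Put $\ell=\log L+\m(L)^{\frac12}$. By \eqref{ode}, $k'$ is an average of functions $F$, so $\Im k(\xi+iy)$ increases with $y>0$. For $|\xi|\le8L$ and $y=1+\m(L)^{\frac12}$, \eqref{comb} gives $\Im k(\xi+iy)\les y+\m(L)/y\les\ell$. Together with \eqref{herg}, this yields
\[
\log|\chi(\ld)|\le C\ell-\log|\Im\ld|,\qquad|\Re\ld|\le8L,\quad0<|\Im\ld|\le1.
\]
By the submean value property and Cauchy's estimate, $|\chi'|\le e^{C\ell}$ on $[-4L,4L]$. Using $\chi(\ld_n^\circ)=0$ and \eqref{comb}, we obtain
\begin{equation}\label{point}
|F(\xi)|\le\frac{e^{C\ell}|\gamma_n|}{\sqrt{(\xi-\ld_n^-)(\ld_n^+-\xi)}},\qquad\xi\in\gamma_n\subset[-4L,4L].
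\end{equation}
Since $|\gamma_n|\le2h_n$, the first estimate follows.

\textbf{Step 2: reducing the loss from $e^{C\ell}$ to $\ell$.} We use the argument behind Zygmund's exponential estimate for conjugate functions \cite{Zy}. Let
\[
E'=E\cap\{L\le|\xi|\le2L\},\qquad E''=E\cap[-4L,4L],\qquad f(\ld)=\int_{E''}\frac{\vartheta(\xi)}{\xi-\ld}\,d\xi.
\]
Then $|F|\sim e^{\Re f}$ on $E'$. With $\beta=1/\ell$, the function $\cosh((1-\beta)f)-1$ is analytic on $\C_+$, is $O(\ld^{-2})$ at infinity, and has integrable boundary singularities. So its integral over $\R$ vanishes. It is nonnegative off $E''$, while $\Im f=\pm\frac\pi2$ on $E''$. Taking real parts,
\[
\sin\frac{\pi\beta}2\int_{E''}\cosh\big((1-\beta)\Re f\big)\,d\xi\le|E''|.
\]
Hence $\int_{E'}|F|^{1-\beta}\les\ell|E''|$. The gaps meeting $E'$ have length $O(L^{\frac14})$, so \eqref{point} gives $\int_{E'}|F|^{\frac32}\les e^{\frac32C\ell}|E''|$. Now use
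\[
|F|\le\Lambda^\beta|F|^{1-\beta}+\Lambda^{-\frac12}|F|^{\frac32},\qquad\Lambda=e^{3C\ell}.
\]
We get $\int_{E'}|F|\les\ell|E''|\les\ell\,(L\,\m(L))^{\frac12}$. By \eqref{mass}, this is the second estimate.
\end{proof}

\subsection{The frequencies}

\begin{lemma}\label{lm:freq}
There are real numbers $\omega_n^j$ such that $\V=\sum_{h_n^j>0}\omega^j_nX_{\nu^j_n}$ on $\Iso(q^j)$. If $h_n^*>0$, then $\omega_n^j$ converges as $j\to\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1: an electrostatic formula.} Let $d$ be the number of open gaps and $\mathcal R(\ld)=\prod_{h_l>0}(\ld-\ld_l^-)(\ld-\ld_l^+)$. Consider the functions $\Pi/\sqrt{\mathcal R}$, with $\Pi$ a polynomial of degree less than $d$. If $\Pi$ is real and all periods vanish, then $\Pi$ has a zero in each open gap, so $\Pi=0$. Hence there is a basis $w_n$, with real numerators, such that $\frac1{2\pi i}\oint_{\Gamma_l}w_n\,d\ld=\delta_{ln}$.

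The function $\sqrt{\mathcal R}X_\ld/\sin\pi k$ is entire and $O(|\ld|^{d-1})$ on large circles. So $X_\ld/\sin\pi k=\sum w_nX_{\nu_n}$. By \eqref{residue}, the splitting holds with
\[
\omega_n=\frac1{2\pi i}\oint_{|\ld|\gg1}k^3w_n\,d\ld.
\]

For the rest of this proof, $x$ and $y$ are the coordinates of $k=x+iy$. The function $\phi(k)=-\Re\int^{\ld(k)}w_n\,d\ld$ is single-valued, even in $y$, and harmonic off the slits. It extends continuously to each slit as a constant, because $w_n$ is imaginary on the gaps. It lies in $H^1_{\rm loc}$ by conformal invariance of the Dirichlet integral.

Thus the charge $\varrho=-\frac1{2\pi}\nabla^2\phi$ consists of even distributions of class $H^{-\frac12}$ on the slits, with total mass $\delta_{ln}$ on $S_l$. Also $\phi+\log|\cdot|*\varrho$ is bounded and harmonic, hence constant. It follows that $w_n\,d\ld=\langle\varrho,(k-\cdot)^{-1}\rangle\,dk$, and so
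\begin{equation}\label{moment}
\omega_n=\langle\varrho,k^3\rangle=n^3-3\langle\varrho,xy^2\rangle.
\end{equation}

\textbf{Step 2: energy estimates.} Fix $C_1$ with $h_l^j\le C_1\jb l^{\frac14}$. Let $\mathcal N_l$ be the space of real even distributions in $H^{-\frac12}(\R_y)$ with mass zero and support in $|y|\le C_1\jb l^{\frac14}$. We place them on the line $x=l$ and write $\|\cdot\|$ for the $H^{-\frac12}$ norm. Let $\E(f,g)=\langle-\log|\cdot|*f,g\rangle$ be the logarithmic energy, and $\E(f)=\E(f,f)$. With $\tilde f(\eta)=\int fe^{-iy\eta}dy$, we have
\[
\E(f_l,g_m)=\frac12\int_\R\frac{e^{-|l-m||\eta|}}{|\eta|}\tilde f_l(\eta)\tilde g_m(\eta)\,d\eta,\qquad f_l\in\mathcal N_l,\ g_m\in\mathcal N_m.
\]
The matrix $(e^{-|l-m||\eta|})_{l,m}$ has a Poisson kernel as its symbol, so it is bounded below by $\tanh\frac{|\eta|}2$. For finite sums $f=\sum f_l$ with $f_l\in\mathcal N_l$, this gives
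\begin{equation}\label{lower}
\sum_l\|f_l\|^2\les\E(f).
\end{equation}
The function $\cos\eta y-1$, cut off smoothly at scale $\jb l^{\frac14}$, has $H^1$ norm $O(\jb l^{\frac12}|\eta|^{\frac32})$. So $|\tilde f_l(\eta)|\les\jb l^{\frac12}|\eta|^{\frac32}\|f_l\|$. Using this for all $\eta$ if $l\ne m$, and for $|\eta|\le1$ if $l=m$, we get
\begin{equation}\label{upper}
|\E(f_l,g_m)|\les\jb l^{\frac12}\jb m^{\frac12}\jb{l-m}^{-3}\|f_l\|\|g_m\|.
\end{equation}

Let $\jb x_R=(R^2+x^2)^{\frac12}$ and $\rho(x)=\jb x_R^{3/2}$. By \eqref{upper},
\begin{align*}
|\E(f,\rho^2f)-\E(\rho f)|&=\frac12\Big|\sum_{l\ne m}(\rho(l)-\rho(m))^2\E(f_l,f_m)\Big|\\
&\les\sum_{l\ne m}\frac{\|\rho f_l\|\,\|\rho f_m\|}{|l-m|\min(\jb l_R,\jb m_R)}.
\end{align*}
The last kernel has Hilbert-Schmidt norm $O(R^{-\frac12})$. By \eqref{lower}, we can fix $R$ so large that
\begin{equation}\label{coerc}
\E(\rho f)\le2\E(f,\rho^2f).
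\end{equation}

We need one more estimate. Suppose that $f$ is supported on the slits. Let $\varphi$ be smooth, even in $y$ and zero for $|x|\le K$, with $|\varphi_{yy}|+|\varphi_{xy}|\les\jb x^{-\frac12}$ for $|y|\le2H(x)$. Then
\begin{equation}\label{quad}
|\langle f,\varphi\rangle|^2\les\E(f)\int_{|x|\ge K}\jb x^{-1}H^3\,dx.
\end{equation}
Indeed, put $y'=\min(|y|,(4H(x)-|y|)_+)$ and $\psi(x,y)=\varphi(x,y')-\varphi(x,0)$. Each $f_l$ has mass zero, so $\langle f,\varphi\rangle=\langle f,\psi\rangle$. The function $\psi$ is supported in $|y|\le4H(x)$ and satisfies $|\nabla\psi|\les\jb x^{-\frac12}H$. So \eqref{quad} follows from $|\langle f,\psi\rangle|^2\les\E(f)\|\nabla\psi\|_{L^2}^2$.

\textbf{Step 3: the distant slits.} Let $h_n^*>0$. Fix a smooth even probability density $\varrho_0$ on the line $x=n$, supported in $|y|\le\frac12h_n^*$. Let $\phi_0=-\log|\cdot|*\varrho_0$. For large $j$, write $\varrho=\varrho_0+f$ with $f=\sum f_l$ and $f_l\in\mathcal N_l$. Since $\phi$ is constant on each slit,
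\begin{equation}\label{EL}
\E(\varrho_0+f,g)=0\quad\text{for all $g\in\mathcal N_l$ supported on $S_l$.}
\end{equation}
By \eqref{coerc}, $\E(\rho f)\le2|\langle\rho f,\rho\phi_0\rangle|$.

Let $\chi_K(x)=\chi_1(x/K)$ be a smooth cutoff, equal to $0$ for $|x|\le K$ and to $1$ for $|x|\ge2K$. For $K=2|n|+2$, we can apply \eqref{quad} to $\rho f$ and $\varphi=\chi_K\rho\phi_0$. The finitely many slits with $|l|\le2K$ are handled by \eqref{lower}. So $|\langle\rho f,\rho\phi_0\rangle|\les_n\E(\rho f)^{\frac12}$, and therefore
\begin{equation}\label{weighted}
\sum_l\jb l^3\|f_l\|^2\les\E(\rho f)\les_n1.
\end{equation}
Now apply \eqref{quad} to $\rho f$ and $\varphi=\chi_Kxy^2/\rho$. By Lemma~\ref{lm:geo}\,(ii),
\begin{equation}\label{far}
\langle f,\chi_Kxy^2\rangle=o(1)\quad\text{as }K\to\infty.
\end{equation}

\textbf{Step 4: convergence.} By \eqref{moment} and \eqref{far}, it remains to show that each $f_l^j$ converges weakly. By \eqref{weighted}, it suffices to show that the subsequential limit $(f_l^*)_{l\in\Z}$ is unique.

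Any such limit satisfies $\sum\jb l^3\|f_l^*\|^2<\infty$, and $f_l^*$ is supported in $|y|\le h_l^*$. In particular $f_l^*=0$ if $h_l^*=0$, since a point supports no nonzero element of $H^{-\frac12}$. By \eqref{upper}, we can pass to the limit in \eqref{EL} when $g$ is supported in $|y|<h_l^*$. By dilating $g$, the limiting identity extends to $g$ supported in $|y|\le h_l^*$.

The difference $(g_l)$ of two limits therefore satisfies $\sum_{l,m}\E(g_m,g_l)=0$. This series converges absolutely by \eqref{upper}. So $g_l=0$ for all $l$, by \eqref{lower}.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:H}. Let $\mathcal K$ be the closure in $H^{-\al}$ of the set of all $\Psi_\nu q^j$. By Lemma~\ref{lm:apriori}\,(ii), $\sup_{\mathcal K}\|q\|_{H_\kk^{-\al}}\to0$ as $\kk\to\infty$, so $\mathcal K$ is compact.

Fix $z=i\kk$ with $\kk$ so large that $|F(z)-1|\le\frac12$ in \eqref{herg}. Then $|a(\cdot,z)|\ge\frac12$ on $\mathcal K$. By \eqref{ode}, $q=(izb-\partial_xb)/(2a)$, so the continuous map $q\mapsto A(\cdot,z;q)\in L^\infty$ is injective on $\mathcal K$. By compactness, its inverse is uniformly continuous.

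Let $I_K=\{|n|\le K:h_n^*>0\}$ and, for large $j$,
\[
q_K^j(t)=\Psi_{t\sum_{n\in I_K}\omega_n^j\nu_n^j}\,q^j.
\]
By Proposition~\ref{prop:flow} and Lemmas~\ref{lm:geo} and~\ref{lm:freq}, $q_K^j$ converges in $C([-T,T];H^{-\al})$ as $j\to\infty$. By Lemmas~\ref{lm:freq} and~\ref{lm:per},
\[
\Phi(t)q^j=\Psi_{\sum_{n\notin I_K}\theta_n\nu_n^j}\,q_K^j(t),
\]
where the sum is finite and $|\theta_n|\le\pi$.

We apply \eqref{lax} to this last flow, after shrinking the contours to the gaps, which does not change the vector field. Since $A(\cdot,z)$ is bounded on $\mathcal K$, Lemmas~\ref{lm:geo}\,(i) and~\ref{lm:tail} give
\begin{multline*}
\sup_t\big\|A(\cdot,z;\Phi(t)q^j)-A(\cdot,z;q_K^j(t))\big\|_{L^\infty}\\
\les\sum_{|n|\le K,\ h_n^*=0}C_nh_n^j+\sum_{L\gtrsim K}\big(L^{-\frac12}\m(L)+L^{-\frac14}\log L\big).
\end{multline*}
The right side tends to zero as $j\to\infty$ and then $K\to\infty$, by \eqref{mass}. The same then holds for $\sup_t\|\Phi(t)q^j-q_K^j(t)\|_{H^{-\al}}$. Hence $\Phi(\cdot)q^j$ is a Cauchy sequence. \qed

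\section{Proof of Theorem~\ref{th:ill}}\label{sec:ill}

\subsection{Norm inflation}
We combine the modulation ansatz and the small dispersion limit of Christ-Colliander-Tao \cite{CCT1,CCT2}. The renormalizations do not change $|\ft q(n)|$, so we may work with $\partial_tq+\partial_x^3q=6\s|q|^2\partial_xq$. The substitution
\[
q=\Lambda e^{i(Nx+N^3t)}w(\tau,y),\qquad\tau=\tau_0+N\Lambda^2t,\quad y=x+3N^2t,
\]
turns this equation into
\[
w_\tau+\frac{w_{yyy}}{N\Lambda^2}+\frac{3iw_{yy}}{\Lambda^2}=6i\s|w|^2w+\frac{6\s}N|w|^2w_y.
\]
Let $w^0=fe^{6i\s\tau|f|^2}$ with $f=1+e^{iy}$, and take $w(\tau_0)=w^0(\tau_0)$. The dispersive terms are skew-adjoint and the coefficient of $w_y$ is real. So on a fixed interval $[\tau_0,\tau_1]$, as long as $\|w-w^0\|_{H^2}\le1$, the energy method gives
\[
\partial_\tau\|w-w^0\|_{H^2}\les\|w-w^0\|_{H^2}+\Lambda^{-2}+N^{-1}.
\]
Hence $w(\tau_1)\to w^0(\tau_1)$ in $H^2$ as $N,\Lambda\to\infty$.

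The $L^2$ norm of $w^0$ is constant, while $\|\ft{w^0}(\tau)\|_{\ell^\infty}\les|\tau|^{-\frac13}$ by van der Corput's lemma. By H\"older's inequality, as $|\tau|\to\infty$, the norm $\|w^0(\tau)\|_{\FL^p}$ tends to $0$ if $p>2$ and to $\infty$ if $p<2$. In both cases we can fix $\tau_0<\tau_1$ with
\[
\|w^0(\tau_1)\|_{\FL^p}\ge4\eps^{-2}\|w^0(\tau_0)\|_{\FL^p}.
\]
Take $\Lambda=\frac\eps2N^{-s}/\|w^0(\tau_0)\|_{\FL^p}$, which tends to infinity with $N$ because $s<0$. Then $\|q(0)\|_{\FL^{s,p}}\to\frac\eps2$. At $t=(\tau_1-\tau_0)/(N\Lambda^2)\to0$, Fatou's lemma gives $\liminf\|q(t)\|_{\FL^{s,p}}\ge\frac2\eps$. Since $\eps$ is arbitrary, (i) follows.

\subsection{Phase decoherence}
We construct traveling waves from the equation
\begin{equation}\label{wave}
D^2f+2\s|f|^2f=c_1Df+c_0f,\qquad f=\beta_0+\beta_1e^{ix}+f^\perp.
\end{equation}
Here $\beta_0,\beta_1$ are small and real, $(c_0,c_1)$ is real and close to $(0,1)$, and $f^\perp$ has real Fourier coefficients supported off $\{0,1\}$.

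The implicit function theorem in $H^2$ solves the equations for the modes $n\ne0,1$. The solution $f^\perp$ is analytic in the parameters and vanishes when $\beta_0\beta_1=0$. The equations for the modes $0$ and $1$ are then divisible by $\beta_0$ and $\beta_1$, respectively. After division, they determine $c_0$ and $c_1$ as analytic functions of $(\beta_0,\beta_1)$. These are even in each variable, by the symmetries $f\mapsto-f$ and $x\mapsto x+\pi$. By \eqref{wave}, $f$ is smooth.

Multiplying \eqref{wave} by $\bar f$ and taking imaginary parts shows that $2\Im(\bar ff')-c_1|f|^2$ is constant, hence equal to $2P-c_1\mu$. Differentiating \eqref{wave} then gives
\[
\V(f)=(c_1^2+c_0-6\s\mu)f'+i\omega f,\qquad\omega=c_0c_1-2\s P-2\s c_1\mu.
\]
So $\Phi(t)f$ is a translate of $e^{i\omega t}f$, and its mean is $\beta_0e^{i\omega t}$.

If $\beta_1=0$, then $c_0=2\s\beta_0^2$ and $\omega=0$. If $\beta_0=0$, put $B=\s\beta_1^2$, so that $c_0+c_1=1+2B$. Differentiating \eqref{wave} in $\beta_0$ and looking at the modes $0$ and $2$, we find $(4B-c_0)(2+c_0)=4B^2$. Thus $c_0=4B-2B^2+O(B^3)$ and
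\[
\omega=(c_0-2B)c_1-2B=-6B^2+O(B^3).
\]
Since $\omega$ is analytic and even in each variable,
\[
\omega=-6\beta_1^4+O(\beta_0^2\beta_1^2+\beta_1^6).
\]

The equation is invariant under $q\mapsto Nq(N^3t,Nx)$ for positive integers $N$. Fix $\frac14<\gamma<\min(|s|,\frac12)$, and take $\beta_0=N^{-1}$ and $\beta_1=N^{\gamma-1}$. The rescaled solution $q_N$ satisfies
\[
q_N(0)=1+N^\gamma e^{iNx}+O_{L^2}(N^{\gamma-1})\longrightarrow1\quad\text{in }H^s.
\]
Its mean is $e^{iN^3\omega t}$, where $N^3\omega=-(6+o(1))N^{4\gamma-1}$. At $t_N=\pi/(N^3|\omega|)\to0$, the mean equals $-1$. This proves (ii). \qed

\end{document}
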